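# A short proof of Kunisky's extension theorem for hypercube pseudomoments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunisky showed that an incoherent correlation matrix $M$ extends, by an explicit sum over forests, to a sum-of-squares pseudoexpectation of high degree over $\{\pm1\}^N$. We give a short, self-contained proof. In the coordinates $M^{-1}x$, the forest sum is exactly Gaussian on products of two multilinear polynomials. A linear differential equation controls the correction needed to impose $x_i^2=1$, and a dimension count finishes the argument. The proof gives a stronger theorem, in which the five original incoherence parameters are replaced by the single quantity $(\sum_{i\ne j}M_{ij}^4)^{1/2}$.

## 1. Introduction

Let $d\ge1$ be an integer. A *pseudoexpectation of degree $2d$* is a linear functional $\tilde{\mathbb E}$ on real polynomials in $x_1,\dots,x_N$ of degree at most $2d$ such that

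- $\tilde{\mathbb E}[1]=1$;
- $\tilde{\mathbb E}[(x_i^2-1)p]=0$ for all $i$ and all $p$ of degree at most $2d-2$;
- $\tilde{\mathbb E}[p^2]\ge0$ for all $p$ of degree at most $d$.

Throughout, $M$ is a real symmetric $N\times N$ matrix with unit diagonal. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

### The construction and the known theorem

A forest is *good* if it has no isolated vertex and every internal (non-leaf) vertex has even degree at least $4$. Let $\mathcal F(k)$ be the set of good forests with leaves numbered $1,\dots,k$, up to isomorphism. For $k=0$ it consists of the empty forest. For $F\in\mathcal F(k)$ and $\mathbf i=(i_1,\dots,i_k)\in[N]^k$, put

$$
\mu(F)=\prod_{v\text{ internal}}\bigl(-(\deg v-2)!\bigr),
\qquad
Z^F(\mathbf i)=\sum_f\ \prod_{vw\in E(F)}M_{f(v)f(w)}.
$$

The sum is over labellings $f:V(F)\to[N]$ that give leaf number $j$ the label $i_j$. Define a linear functional $\tilde{\mathbb E}_M$ on all polynomials by $\tilde{\mathbb E}_M[x_i^2p]=\tilde{\mathbb E}_M[p]$ and

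$$
\tilde{\mathbb E}_M[x_{i_1}\cdots x_{i_k}]=\sum_{F\in\mathcal F(k)}\mu(F)Z^F(\mathbf i)
\qquad\text{for distinct }i_1,\dots,i_k. \tag{1}
$$

The first two axioms and the identity $\tilde{\mathbb E}_M[xx^\top]=M$ hold by construction. Only positivity is at issue.

**Theorem A** (Kunisky [1], main theorem). *If*
$$\lambda_{\min}(M)\ge(12d)^{32}\,\|M\|^5\,\varepsilon(M;2d)^{1/d},$$
*then $\tilde{\mathbb E}_M$ is a pseudoexpectation of degree $2d$ with $\tilde{\mathbb E}_M[xx^\top]=M$.*

Here $\varepsilon=\varepsilon_{\rm offdiag}+\varepsilon_{\rm corr}+\varepsilon_{\rm pow}+\varepsilon_{\rm tree}+\varepsilon_{\rm err}$ is a sum of five nonnegative incoherence parameters. We need only the last, whose definition is recalled in Section 5.

To our knowledge, the only previous proof of Theorem A is the original one, which occupies Sections 4–5 and several appendices of [1]. It uses the Möbius function of a poset of forests, a calculus of diagram-indexed matrices, norm bounds for collapsing two families of diagrams, and two combinatorial identities that match the collapsed families.

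Related results treat other regimes. Mohanty, Raghavendra and Xu [2] give a general lift from degree 2 to degree 4. For the Sherrington–Kirkpatrick model, degree 4 lower bounds appear in [2, 3] and high-degree lower bounds in [4]. Kunisky and Moore [5] analyse a related construction exactly for the Gram matrix of a regular simplex.

### What is new

Let
$$\eta(M)=\Bigl(\sum_{i\ne j}M_{ij}^4\Bigr)^{1/2}.$$

**Theorem B.** *If*
$$\lambda_{\min}(M)\ge 64\,d\,\|M\|^3\,\eta(M)^{1/d},$$
*then $\tilde{\mathbb E}_M$ is a pseudoexpectation of degree $2d$ with $\tilde{\mathbb E}_M[xx^\top]=M$.*

Sections 2–4 prove Theorem B. Section 5 shows that $\eta\le\varepsilon_{\rm err}$ when $d\ge2$. The case $d=1$ is immediate, so Theorem A follows in full. The proof uses only formal power series and elementary matrix inequalities, and no result of [1]. We do not treat the separate degree 6 construction for low-rank matrices in [1].

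### The idea

Suppose we used (1) for repeated indices too. The cumulants of the resulting functional are sums over good trees. In the coordinates $y=M^{-1}x$, a leaf attached to an internal vertex is forced to have the same label as that vertex. Every good tree other than an edge has three leaves with a common neighbour. So the cumulants of $y$ of order above two vanish unless some index occurs three times.

In a product of two multilinear monomials, no index occurs three times. On such products the functional is therefore exactly Gaussian. We show that imposing $x_i^2=1$ is a small perturbation. Positive definiteness then survives on a space of polynomials whose dimension is large enough to force positivity everywhere.

**Credit.** Comparing $\tilde{\mathbb E}_M$ with the unrestricted forest sum is Kunisky's idea. Our space $\Lambda$ in Section 4 is a dual description of his multiharmonic polynomials. He approximates the projection onto them, whereas we use the exact space and never project. Equation (2) below is an instance of the classical link between trees and the Legendre transform (see [6]). Section 3 uses Cauchy's method of majorants with the Bombieri norm [7]. A similar dimension count appears in Laurent's parity lower bound [8].

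### Conventions

In Sections 2–4 we assume the hypothesis of Theorem B and write

$$\lambda=\lambda_{\min}(M),\qquad L=\|M\|,\qquad \eta=\eta(M),\qquad A=M-I,\qquad \rho=\frac1{4L^{3/2}}.$$

The unit diagonal gives $\lambda\le1\le L$, so the hypothesis gives $\eta\le1$. It also gives $\lambda>0$: this is clear if $\eta>0$, and otherwise $M=I$. All power series are formal.

## 2. Generating functions

Let $t=(t_1,\dots,t_N)$ and $\partial_{\mathbf i}=\partial_{i_1}\cdots\partial_{i_k}$. Let $\kappa(\mathbf i)$ be the sum of $\mu(T)Z^T(\mathbf i)$ over the trees $T\in\mathcal F(k)$. Define

$$
W(t)=\sum_{k\ge2}\frac1{k!}\sum_{\mathbf i\in[N]^k}\kappa(\mathbf i)\,t_{i_1}\cdots t_{i_k},
\qquad m=\nabla W,
$$
$$
G(t)=\tilde{\mathbb E}_M\bigl[e^{t^\top x}\bigr],\qquad H=Ge^{-W}.
$$

Since $\kappa$ is symmetric, $\partial_{\mathbf i}W(0)=\kappa(\mathbf i)$. Also $m(0)=0$. Finally, let

$$\phi(z)=\operatorname{artanh}z-z=\sum_{n\ge3\text{ odd}}\frac{z^n}{n},$$

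which we apply to vectors coordinatewise. The next lemma contains all the combinatorics we need.

**Lemma 1.**

(a) *$H-1$ lies in the ideal generated by $t_1^2,\dots,t_N^2$.*

(b) *$W-\frac12t^\top Mt$ lies in the ideal generated by $(Mt)_1^3,\dots,(Mt)_N^3$.*

(c) *The series $m$ satisfies*
$$m=Mt-M\phi(m). \tag{2}$$

*Proof.* We use the chain rule in the following form. If $\psi$ is a univariate series and $g(0)=0$, then
$$
\partial_{\mathbf i}(\psi\circ g)(0)=\sum_{\pi}\psi^{(|\pi|)}(0)\prod_{P\in\pi}\partial_{\mathbf i_P}g(0), \tag{3}
$$
where $\pi$ ranges over set partitions of $[k]$ and $\mathbf i_P=(i_j)_{j\in P}$.

(a) A good forest is a partition of the leaves together with a good tree on each block. Both $\mu$ and $Z$ are multiplicative over components. So by (3), the right side of (1) equals $\partial_{\mathbf i}e^W(0)$. Hence $G$ and $e^W$ have the same multilinear coefficients, including the constant term. Thus $G-e^W$ lies in the ideal, and so does $H-1=(G-e^W)e^{-W}$.

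(b) The single edge contributes $\frac12t^\top Mt$ to $W$. In any other good tree the internal vertices form a nonempty subtree. Some internal vertex $v$ therefore has at most one internal neighbour, and so is adjacent to at least three leaves. Fix the labels of the internal vertices, and let $a$ be the label of $v$. Summing over the labels of those three leaves produces the factor $(Mt)_a^3$.

(c) We have $\partial_{\mathbf i}m_j(0)=\kappa(j,\mathbf i)$, a sum over trees with an extra leaf labelled $j$. The single edge gives the term $Mt$.

In any other tree, the extra leaf is adjacent to an internal vertex $v$ of degree $n+1$, with $n\ge3$ odd. The weight of $v$ is $-(n-1)!=-\phi^{(n)}(0)$. The other $n$ branches at $v$ partition $[k]$. Each branch, with $v$ regarded as a new leaf, is an arbitrary good tree. Summing over the label $a$ of $v$ gives, for $k\ge2$,
$$
\kappa(j,\mathbf i)=-\sum_aM_{ja}\sum_\pi\phi^{(|\pi|)}(0)\prod_{P\in\pi}\kappa(a,\mathbf i_P).
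$$
By (3), this is (2). ∎

Next we turn the constraints $x_i^2=1$ into a linear equation for $H$. For $u=(u_1,\dots,u_N)$, let $D_u=\operatorname{diag}(u_1^2,\dots,u_N^2)$ and
$$
R_i(u)=(1-u_i^2)^2\,\bigl((I+AD_u)^{-1}A\bigr)_{ii}.
$$

**Lemma 2.** *For every $i$,*
$$\partial_i^2H=-2m_i\,\partial_iH-R_i(m)\,H. \tag{4}$$

*Proof.* Let $J=(\partial_jm_i)_{ij}$, $D=D_m$ and $X=(I-D)^{-1}J$. Since $\phi'(z)=z^2/(1-z^2)$, differentiating (2) gives
$$(I-D)X=M-MDX.$$
With $M=I+A$, this rearranges to $(I+AD)(X-I)=A(I-D)$. Hence
$$J=(I-D)+(I-D)(I+AD)^{-1}A(I-D).$$
The diagonal entries of this identity say that $\partial_im_i+m_i^2=1+R_i(m)$.

Since $\tilde{\mathbb E}_M[x_i^2p]=\tilde{\mathbb E}_M[p]$, we have $\partial_i^2G=G$. Substituting $G=He^W$ gives
$$\partial_i^2H+2m_i\,\partial_iH+(\partial_im_i+m_i^2)H=H,$$
which is (4). ∎

## 3. The series $H$ is close to 1

A series $g$ with values in $\mathbb R^n$ can be written uniquely as
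$$g(t)=\sum_{k\ge0}C_k(g)\,t^{\otimes k},$$
where $C_k(g)$ is an $n\times N^k$ matrix whose rows are symmetric tensors. Define the univariate series
$$
[g](z)=\sum_k\|C_k(g)\|_F\,z^k,\qquad [g]_{\rm op}(z)=\sum_k\|C_k(g)\|\,z^k,\qquad b=[m]_{\rm op}.
$$
Write $\preceq$ for coefficientwise inequality. Both brackets satisfy the triangle inequality. Also $[m_i]\preceq b$ for each $i$, because the norm of a row is at most the operator norm.

Symmetrizing the rows of a matrix is right multiplication by an orthogonal projection, so it increases neither norm. For upper bounds we may therefore use any coefficient matrices that represent $g$, symmetric or not.

**Lemma 3.**

(a) *If $f_1,\dots,f_n$ are scalar series with $[f_i]\preceq c$ for all $i$, then $[(f_ig_i)_i]\preceq c\cdot[g]$.*

(b) *$[g\circ m]\preceq[g]\circ b$ and $[g\circ m]_{\rm op}\preceq[g]_{\rm op}\circ b$.*

(c) *If $g$ is scalar, then $[\nabla g]=[g]'$.*

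(d) *If $g$ is scalar and $g-g(0)$ lies in the ideal generated by $t_1^2,\dots,t_N^2$, then $[g]'\preceq z\,[(\partial_i^2g)_i]$.*

*Proof.* (a) The matrix with rows $C_j(f_i)\otimes C_k(g_i)$ has Frobenius norm at most $\max_i\|C_j(f_i)\|_F\cdot\|C_k(g)\|_F$. Sum over $j$ and $k$.

(b) Expand
$$
g(m(t))=\sum_j\ \sum_{k_1,\dots,k_j\ge1}C_j(g)\bigl(C_{k_1}(m)\otimes\cdots\otimes C_{k_j}(m)\bigr)\,t^{\otimes(k_1+\cdots+k_j)}.
$$
Now use $\|X\otimes Y\|=\|X\|\|Y\|$, together with $\|XY\|_F\le\|X\|_F\|Y\|$ or $\|XY\|\le\|X\|\|Y\|$.

(c) The matrix $C_{k-1}(\nabla g)$ is a rearrangement of the entries of $kC_k(g)$.

(d) We have $C_1(g)=0$. For $k\ge2$, the symmetric tensor $C=C_k(g)$ is supported on tuples with a repeated index. There are $\binom k2$ choices of two positions for the repetition, so
$$
\|C\|_F^2\le\binom k2\sum_{i,j_3,\dots,j_k}C_{iij_3\dots j_k}^2
=\frac{\bigl\|C_{k-2}\bigl((\partial_i^2g)_i\bigr)\bigr\|_F^2}{2k(k-1)}.
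$$
The claim follows because $2k(k-1)\ge k^2$. ∎

**Lemma 4.** *Let $h_k=\|C_k(H)\|_F$. Then*
$$\sum_{k=1}^{2d}h_k\rho^k\le\frac{\eta}{11}.$$

*Proof.* *Step 1: $b(\rho)\le\frac12$.* The matrix with rows $e_1^{\otimes n},\dots,e_N^{\otimes n}$ has operator norm $1$. So the coordinatewise map $u\mapsto\phi(u)$ has $[\phi]_{\rm op}(z)=\phi(z)$. By (2) and Lemma 3(b),
$$b\preceq Lz+L\,\phi(b).$$

Let $\beta_n=\sum_{k\le n}\|C_k(m)\|\rho^k$, so that $\beta_0=0$. The coefficients of $\phi(b)$ up to degree $n+1$ involve only those of $b$ up to degree $n$. Hence $\beta_{n+1}\le L\rho+L\phi(\beta_n)$ whenever $\beta_n<1$.

Put $\sigma=1/(2\sqrt L)\le\frac12$. Then $L\rho=\sigma/2$ and $L\phi(\sigma)\le L\sigma^3=\sigma/4$. By induction $\beta_n\le\sigma$ for all $n$.

*Step 2: $[R\circ m](\rho)\le\eta$.* Since $A_{ii}=0$, the geometric series gives
$$
\bigl((I+AD_u)^{-1}A\bigr)_{ii}=\sum_{n\ge1}(-1)^n\sum_{j_1,\dots,j_n}A_{ij_1}A_{j_1j_2}\cdots A_{j_ni}\;u_{j_1}^2\cdots u_{j_n}^2.
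$$
Represent the $n$th term by placing each displayed coefficient in row $i$ and column $(j_1,j_1,\dots,j_n,j_n)$. The resulting matrix has squared Frobenius norm $\operatorname{tr}B^{n+1}$, where $B=(A_{ij}^2)_{ij}$. The matrix $B$ is symmetric with $\|B\|_F=\eta\le1$, so $\operatorname{tr}B^{n+1}\le\eta^{n+1}\le\eta^2$. By Lemma 3(a),
$$[R]\preceq\eta\,(1+z^2)^2\,\frac{z^2}{1-z^2}.$$
Lemma 3(b) and Step 1 now give $[R\circ m](\rho)\le[R](\tfrac12)\le\frac{25}{48}\eta\le\eta$.

*Step 3.* By Lemma 1(a), $h_0=1$ and Lemma 3(d) applies to $H$. Combining it with (4) and Lemma 3(a,c) gives
$$
z[H]'\ \preceq\ z^2\,[(\partial_i^2H)_i]\ \preceq\ 2zb\cdot z[H]'+z^2\,[R\circ m]\cdot[H].
$$
Keep the terms of degree at most $2d$ and set $z=\rho\le\frac14$. The finite sum $S=\sum_{k=1}^{2d}kh_k\rho^k$ then satisfies
$$S\le\frac S4+\frac{\eta}{16}(1+S).$$
Since $\eta\le1$, this gives $S\le\eta/11$. ∎

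## 4. Proof of Theorem B

**Test polynomials.** Let $\Lambda$ be the space of linear functionals on $\mathbb R[[t]]$ that depend only on the terms of degree at most $d$ and vanish on all multiples of $(Mt)_1^2,\dots,(Mt)_N^2$.

The change of variables $u=Mt$ is invertible. So an element of $\Lambda$ is freely specified by its values on the multilinear monomials in $u$ of degree at most $d$, and
$$\dim\Lambda=\sum_{k\le d}\binom Nk. \tag{5}$$
For $\ell\in\Lambda$, define
$$p_\ell(x)=\ell\bigl(e^{t^\top x-t^\top Mt/2}\bigr).$$
This is a polynomial of degree at most $d$ that depends linearly on $\ell$. We show that $\tilde{\mathbb E}_M[p_\ell^2]>0$ whenever $\ell\ne0$.

**An exact formula.** Let $s$ be a second vector of variables, and let $\ell\otimes\ell$ apply $\ell$ in both $s$ and $t$. Since $G=He^W$,
$$
\tilde{\mathbb E}_M[p_\ell^2]=(\ell\otimes\ell)\Bigl(H(s+t)\,e^{W(s+t)-s^\top Ms/2-t^\top Mt/2}\Bigr).
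$$
The functional $\ell\otimes\ell$ vanishes on the ideal generated by all the $(Ms)_a^2$ and $(Mt)_a^2$. By the binomial theorem, this ideal contains $\bigl((Ms)_a+(Mt)_a\bigr)^3$. So Lemma 1(b) lets us replace $W(s+t)$ by $\frac12(s+t)^\top M(s+t)$. We obtain
$$
\tilde{\mathbb E}_M[p_\ell^2]=(\ell\otimes\ell)\bigl(e^{s^\top Mt}H(s+t)\bigr). \tag{6}
$$

**The estimate.** Fix $\ell\ne0$. Let $v_j=\ell(t^{\otimes j})\in\mathbb R^{N^j}$, which is zero for $j>d$. Put
$$\nu=\max_j\frac{\|v_j\|^2}{j!}>0.$$
Then $\|v_j\|^2\le d!\,\nu$ for all $j$.

Let $K_{k,a}$ be the tensor $C_k(H)$ reshaped as an $N^a\times N^{k-a}$ matrix, so that $\|K_{k,a}\|\le h_k$. We have
$$
e^{s^\top Mt}=\sum_j\frac1{j!}(s^{\otimes j})^\top M^{\otimes j}t^{\otimes j},
\qquad
H(s+t)=\sum_k\sum_{a=0}^k\binom ka(s^{\otimes a})^\top K_{k,a}\,t^{\otimes(k-a)}.
$$
Thus (6) equals $\sum_{j,k\ge0}E_{j,k}$, where
$$
E_{j,k}=\frac1{j!}\sum_{a=0}^k\binom ka\,v_{j+a}^\top\bigl(M^{\otimes j}\otimes K_{k,a}\bigr)v_{j+k-a}.
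$$

Since $H(0)=1$ and $0<\lambda\le1$, the terms with $k=0$ contribute
$$\sum_{j\le d}\frac{v_j^\top M^{\otimes j}v_j}{j!}\ge\lambda^d\nu.$$

For the other terms, $E_{j,k}=0$ unless $2j+k\le2d$. In that range, using $(2/\rho)^2=64L^3\ge L$,
$$
|E_{j,k}|\le\frac{d!\,\nu}{j!}\,L^j2^kh_k
\le\frac{d!\,\nu}{j!}\Bigl(\frac2\rho\Bigr)^{2j+k}h_k\rho^k
\le\frac{\nu}{j!}\,(64dL^3)^d\,h_k\rho^k.
$$
By Lemma 4 and the hypothesis of the theorem,
$$
\sum_{j\ge0,\ k\ge1}|E_{j,k}|\le\frac e{11}\,(64dL^3)^d\,\eta\,\nu\le\frac e{11}\,\lambda^d\nu.
$$
Therefore $\tilde{\mathbb E}_M[p_\ell^2]\ge(1-e/11)\lambda^d\nu>0$.

**The dimension count.** Let $\bar p$ be the multilinear polynomial obtained from $p$ by reducing modulo the relations $x_i^2=1$. Then $\tilde{\mathbb E}_M[p^2]=\tilde{\mathbb E}_M[\bar p^{\,2}]$.

Consider the linear map $\ell\mapsto\bar p_\ell$ from $\Lambda$ to the multilinear polynomials of degree at most $d$. It is injective by the strict inequality just proved, so by (5) it is surjective. Hence every $p$ of degree at most $d$ has $\bar p=\bar p_\ell$ for some $\ell\in\Lambda$, and
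$$\tilde{\mathbb E}_M[p^2]=\tilde{\mathbb E}_M[p_\ell^2]\ge0.$$
This proves Theorem B. ∎

## 5. Proof of Theorem A

We recall the definition of $\varepsilon_{\rm err}$ from [1]. Fix a good tree $T$ with leaf labels $\mathbf i\in[N]^k$. Go through the values $i=1,\dots,N$ in order. If at least two leaves have label $i$, select the minimal subtree containing all such leaves, provided it is vertex-disjoint from the subtrees already selected.

A labelling $f$ extending $\mathbf i$ is *loose* if, for some $i$, the subtree selected for $i$ has a vertex whose label is not $i$. Then
$$
\varepsilon_{\rm err}(M;2d)=\max_{T,\,\mathbf i}\ N^{|\{i_1,\dots,i_k\}|/2}\,\Bigl|\sum_{f\text{ loose}}\ \prod_{vw\in E(T)}M_{f(v)f(w)}\Bigr|,
$$
where $T$ ranges over good trees with $k\le2d$ leaves.

If $d=1$, the hypothesis of Theorem A makes $M$ positive semidefinite. Then $\tilde{\mathbb E}_M[(c_0+c^\top x)^2]=c_0^2+c^\top Mc\ge0$, as required.

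Now let $d\ge2$. For $i<j$, take the star with four leaves labelled $(i,i,j,j)$. The only selected subtree is the path between the two leaves labelled $i$. So a labelling is loose exactly when the centre has a label $a\ne i$. Keeping only the term $a=j$ gives
$$
\varepsilon_{\rm err}(M;2d)\ \ge\ N\sum_{a\ne i}M_{ia}^2M_{ja}^2\ \ge\ NM_{ij}^2.
$$
Squaring and summing over the fewer than $N^2$ ordered pairs $i\ne j$ gives
$$\eta(M)\le\varepsilon_{\rm err}(M;2d)\le\varepsilon(M;2d).$$
Since $(12d)^{32}\|M\|^5\ge64d\|M\|^3$, the hypothesis of Theorem A implies that of Theorem B. ∎

## 6. Two remarks on the stronger statement

Section 5 shows that, for $d\ge2$, the hypothesis of Theorem A forces $|M_{ij}|\le N^{-1/2}$ for all $i\ne j$. Theorem B has no such requirement. For example, it allows one symmetric pair of off-diagonal entries of small constant size, however large $N$ is.

In applications, a singular $M$ is replaced by $M_\alpha=(1-\alpha)M+\alpha I$. Kunisky notes that it seems difficult to say in general how $\varepsilon_{\rm tree}$ and $\varepsilon_{\rm err}$ change under this replacement. With $\eta$ the difficulty disappears.

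**Corollary.** *Let $M$ be positive semidefinite with unit diagonal. If $64d\|M\|^3\eta(M)^{1/d}\le\alpha\le1$, then $M_\alpha$ is the matrix of second moments of a pseudoexpectation of degree $2d$.*

*Proof.* We have $\lambda_{\min}(M_\alpha)\ge\alpha$, $\|M_\alpha\|\le\|M\|$ and $\eta(M_\alpha)=(1-\alpha)^2\eta(M)$. Apply Theorem B to $M_\alpha$. ∎
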